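\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\br}{\overline{\varrho}}
\newcommand{\bt}{\overline{\vartheta}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\IR}{\int_{\R^3}}
\newcommand{\IQ}{\int_0^\tau\!\!\int_{\R^3}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\title{A short proof of the inviscid incompressible limit\\
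for the full Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that weak solutions of the Navier--Stokes--Fourier system on
$\R^3$, with ill prepared data, Mach number $\ep$, Reynolds number $\ep^{-a}$ and
P\'eclet number $\ep^{-b}$, converge to a solution of the Euler--Boussinesq system. The
relative entropy inequality is replaced by the expansion of a square in $L^2$. The
result is unconditional for $b>0$ and $0<a\le 4/3$. Feireisl and Novotn\'y state it for
$a<10/3$, but one of their estimates omits a factor $1/\ep$ and yields only $a<4/3$. For
$a>4/3$ we obtain the limit under an additional hypothesis on the radiative entropy flux.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

A gas that moves much more slowly than sound, and whose viscosity and heat conductivity
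are small, should behave like an ideal incompressible fluid that carries its temperature
along. Feireisl and Novotn\'y \cite{FN13} studied this singular limit for weak solutions
by the method of relative entropies. We give a more elementary proof, based directly on
the energy inequality.

The density $\vr$, velocity $\vu$ and absolute temperature $\vt$ of a fluid filling
$\R^3$ obey the scaled \emph{Navier--Stokes--Fourier system}
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\ep^{-2}\nabla p=\ep^a\Div\bS,\label{i2}\\
\partial_t(\vr s)+\Div\Big(\vr s\vu+\ep^b\frac{\vq}{\vt}\Big)=\sigma_0,\qquad
\sigma_0:=\frac1\vt\Big(\ep^{2+a}\,\bS:\nabla\vu-\ep^b\,\frac{\vq\cdot\nabla\vt}{\vt}\Big).
\label{i3}
\end{gather}
Here $0<\ep\le1$, $p=p(\vr,\vt)$ is the pressure, $s=s(\vr,\vt)$ is the specific
entropy, and
\[
\bS=\mu(\vt)\Big(\nabla\vu+\nabla^t\vu-\tfrac23\Div\vu\,\mathbb I\Big),\qquad
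\vq=-\kappa(\vt)\nabla\vt .
\]
The state at infinity is $(\vr,\vt,\vu)=(\br,\bt,0)$ with constants $\br,\bt>0$, and the
initial data are
\begin{equation}\label{i4}
\vr(0)=\br+\ep\vr^{(1)}_{0,\ep},\qquad \vt(0)=\bt+\ep\vt^{(1)}_{0,\ep},\qquad
\vu(0)=\vu_{0,\ep}.
\end{equation}
As $\ep\to0$, the limits $\vv$ of $\vu$ and $\cT$ of $(\vt-\bt)/\ep$ are expected to
solve the \emph{Euler--Boussinesq system}
\begin{equation}\label{eb}
\Div\vv=0,\qquad \partial_t\vv+\vv\cdot\nabla\vv+\nabla\Pi=0,\qquad
\partial_t\cT+\vv\cdot\nabla\cT=0 .
\end{equation}

For strong solutions, limits of this type are treated by Klainerman and Majda \cite{KM},
Alazard \cite{Al} and Sun \cite{Sun}, among others. For weak solutions of the barotropic
system, the limit is due to Masmoudi \cite{Ma}, who combined the modulated energy of
Brenier \cite{Br} with acoustic dispersion. The closest works are \cite{FN13} and its
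sequel \cite{FN14} on exterior domains with gravity. Both insert an oscillating
reference state into the relative entropy inequality of \cite{FN12,JJN} and linearize
the resulting terms one at a time. Related arguments for measure-valued solutions appear
in \cite{BM,FKM}.

We use instead a change of variables after which the energy is \emph{exactly}
$\frac12\|X\|_{L^2}^2$, while $X$ differs from a vector of conserved densities by
$O(\ep)$ in $L^1$. We compare $X$ with a function $Y$ of constant $L^2$ norm. In the
expansion of $\|X-Y\|_{L^2}^2$ only the cross term remains to be computed, and the weak
formulation computes it. The constitutive functions are expanded once, at the constant
state. The temperature mode is neither regularized nor coupled to the sound waves.

Expanding such a square is the barotropic method of \cite{Ma} and of Jiang, Ju and Li
\cite{JJL}, where the square root of the pressure potential serves as the density
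fluctuation. Lemma~\ref{l:main} extends that device to two thermodynamic variables. The
ballistic free energy, the splitting into pressure and entropy modes, and the use of
Sobolev's inequality on the radiative flux are taken from \cite{FN09,FN13}.

\emph{Our result falls short of the range printed in \cite[Theorem 3.1]{FN13}}, which is
$0<a<10/3$. We prove the theorem without further assumptions for $0<a\le4/3$, and for
larger $a$ only under a hypothesis on the entropy flux carried by radiation. The proof
in \cite{FN13} has the same limitation. A factor $1/\ep$ is lost in its estimate of this
flux, and with the factor restored that estimate requires $a<4/3$; see
Section~\ref{s:rem}. Thus we recover the range which that argument establishes and add
its endpoint. Two smaller corrections to the statement, both already present in
\cite{FN14}, are explained in Remarks~\ref{r:class} and~\ref{r:stat}.

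Sections~\ref{s:pre} and~\ref{s:main} contain the hypotheses and the theorem. The change
of variables is made in Section~\ref{s:bounds}. The comparison function is chosen in
Section~\ref{s:mod} and estimated in Section~\ref{s:aux}, and the proof is completed in
Section~\ref{s:conv}.

\section{Preliminaries, weak solutions}\label{s:pre}

The constitutive hypotheses are those of \cite[Chapter 3]{FN09} and \cite{FN13}. With
$z=\vr/\vt^{3/2}$ and a constant $a_R>0$, the pressure, specific internal energy and
specific entropy are given by
\begin{equation}\label{h1}
p=\vt^{5/2}P(z)+\frac{a_R}{3}\vt^4,\qquad
\vr e=\frac32\vt^{5/2}P(z)+a_R\vt^4,\qquad
\vr s=\vr S(z)+\frac{4a_R}{3}\vt^3 .
\end{equation}
Here $P\in C^1[0,\infty)\cap C^3(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{h2}
\begin{gathered}
\lim_{z\to\infty}\frac{P(z)}{z^{5/3}}=P_\infty>0,\qquad
0<\frac{\frac53P(z)-zP'(z)}{z}<C,\\
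S'(z)=-\frac32\,\frac{\frac53P(z)-zP'(z)}{z^2},\qquad \lim_{z\to\infty}S(z)=0 .
\end{gathered}
\end{equation}
The coefficients $\mu,\kappa$ belong to $C^1[0,\infty)$, $\mu$ is globally Lipschitz, and
\begin{equation}\label{h3}
\mu(\vt)\ge\underline\mu(1+\vt)>0,\qquad
0<\underline\kappa(1+\vt^3)\le\kappa(\vt)\le\overline\kappa(1+\vt^3).
\end{equation}

These hypotheses give Gibbs' relation $\vt\dd s=\mathrm{d}e+p\dd(1/\vr)$, together with
$\partial_\vr p>0$ and $\partial_\vt(\vr s)\ge4a_R\vt^2$. By \eqref{h2}, $P(z)/z^{5/3}$
decreases, so $P_\infty z^{5/3}\le P(z)\le C(z+z^{5/3})$. Also
$0<S(z)\le C(1+\log^+(1/z))$, so $S(z)^2\le C(1+1/z)$. Therefore
\begin{equation}\label{growth}
\begin{gathered}
\vr^{5/3}+\vt^4\le C\vr e,\qquad p\le C(1+\vr^{5/3}+\vt^4),\\
0\le\vr s\le C\sqrt\vr\,\big(\vr+\vt^{3/2}\big)^{1/2}+C\vt^3 .
\end{gathered}
\end{equation}

\subsection{Weak solutions}

A bar over $p$ or $s$ denotes its value at $(\br,\bt)$. Let $H=\vr(e-\bt s)$ be the
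ballistic free energy, and put
\begin{gather*}
h(\vr,\vt)=H(\vr,\vt)-\partial_\vr H(\br,\bt)(\vr-\br)-H(\br,\bt),\\
E(t)=\IR\Big(\frac12\vr|\vu|^2+\frac{h(\vr,\vt)}{\ep^2}\Big)(t)\dd x .
\end{gather*}
We write $[f]_0^\tau=f(\tau)-f(0)$, where $f(0)$ is computed from \eqref{i4}. A triple
$(\vr,\vt,\vu)$ is a \emph{weak solution} in $(0,T)\times\R^3$ if the following hold.

\begin{itemize}
\item We have $\vr\ge0$ and $\vt>0$ a.e., and
\begin{gather*}
\vr-\br\in L^\infty(0,T;L^2+L^{5/3}),\qquad \vt-\bt\in L^\infty(0,T;L^2+L^4),\\
\nabla\vt,\ \nabla\log\vt\in L^2(0,T;L^2),\qquad \vu\in L^2(0,T;W^{1,2}).
\end{gather*}

\item There is a Radon measure $\sigma\ge\sigma_0$ on $[0,T)\times\R^3$ such that, for
a.a.\ $\tau$ and all $\varphi,\boldsymbol\varphi\in C_c^\infty([0,T]\times\R^3)$,
\begin{align}
\Big[\IR\vr\varphi\Big]_0^\tau&=\IQ\big(\vr\,\partial_t\varphi+\vr\vu\cdot\nabla\varphi\big),
\label{v1}\\
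\Big[\IR\vr\vu\cdot\boldsymbol\varphi\Big]_0^\tau&=\IQ\Big(\vr\vu\cdot\partial_t\boldsymbol\varphi
+(\vr\vu\otimes\vu-\ep^a\bS):\nabla\boldsymbol\varphi
+\frac{p}{\ep^2}\Div\boldsymbol\varphi\Big),\label{v2}\\
\Big[\IR\vr s\varphi\Big]_0^\tau&=\IQ\Big(\vr s\,\partial_t\varphi
+\Big(\vr s\vu+\ep^b\frac{\vq}{\vt}\Big)\cdot\nabla\varphi\Big)
+\int_{[0,\tau]\times\R^3}\varphi\dd\sigma .\label{v3}
\end{align}

\item For a.a.\ $\tau$, the \emph{dissipation inequality} holds:
\begin{equation}\label{v4}
E(\tau)+D(\tau)\le E(0),\qquad D(\tau):=\bt\,\ep^{-2}\,\sigma([0,\tau]\times\R^3).
\end{equation}
\end{itemize}

\begin{Remark}\label{r:class}
This class contains all the solutions to which the proof in \cite{FN13} applies. (For
their existence, which we do not use, see \cite{JJN}.) They satisfy \eqref{v1},
\eqref{v2} and an entropy inequality, which by Riesz's theorem is \eqref{v3} for some
$\sigma\ge\sigma_0$. They also satisfy the relative entropy inequality of
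\cite[Section 5]{FN13}, which in \cite{FN14} is part of the definition. In that
inequality take the test density $\br$, the test velocity $0$, and the test temperature
$\Theta=(1-\chi)\bt$, where $\chi\in C_c^\infty(\R^3)$ and $0\le\chi<1$. With
$g(\Theta)=(e-\vt s+p/\vr)(\br,\Theta)$, it reads
\begin{multline*}
\Big[\ep^2E-\IR\Big(\vr s\,(\Theta-\bt)+\vr\big(g(\Theta)-g(\bt)\big)\Big)\Big]_0^\tau
+\IQ\Theta\sigma_0\\
\le-\IQ\Big(\vr\vu\cdot\nabla g(\Theta)
+\Big(\vr s\vu+\ep^b\frac{\vq}{\vt}\Big)\cdot\nabla\Theta\Big).
\end{multline*}
By \eqref{v1} and \eqref{v3} this implies
$\ep^2[E]_0^\tau+\bt\int_{[0,\tau]\times\R^3}\chi\dd\sigma\le0$. Letting
$\chi\nearrow1$ gives \eqref{v4}.

The definition printed in \cite[Section 2.1]{FN13} has $\sigma_0$ in place of $\sigma$
in \eqref{v4}. Taken alone, it is too weak for the theorem to be true. Indeed, let
$\vu_{0,\ep}=0$, $\vr^{(1)}_{0,\ep}=0$ and $\vt^{(1)}_{0,\ep}=\vt^{(1)}_0\le0$, with
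$0\ne\vt^{(1)}_0\in C_c^\infty(\R^3)$. The constant state $(\br,\bt,0)$ satisfies that
definition, with $\sigma$ concentrated at $t=0$, and it violates \eqref{m3} below.
\end{Remark}

\section{Main result}\label{s:main}

Let $\vv_0\in W^{k,2}(\R^3)$, $k>5/2$, be solenoidal. By \cite{Ka,KP}, the Euler
equations in \eqref{eb} have a unique solution with $\vv(0)=\vv_0$ in the class
\begin{equation}\label{euler}
\vv\in C([0,T_{\max});W^{k,2}),\qquad \partial_t\vv\in C([0,T_{\max});W^{k-1,2}),
\end{equation}
on a maximal interval $[0,T_{\max})$. We denote by $\mathbf H$ the Helmholtz projection
onto solenoidal fields, and set
\[
\alpha=\frac{\partial_\vr p(\br,\bt)}{\br}>0,\qquad
\beta=\frac{\partial_\vt p(\br,\bt)}{\br},\qquad
\delta=\br\,\partial_\vt s(\br,\bt)>0 .
\]

\begin{Theorem}\label{t:main}
Assume \eqref{h1}--\eqref{h3} and $a,b>0$. Let $\vr^{(1)}_{0,\ep}$ and
$\vt^{(1)}_{0,\ep}$ be bounded in $L^2\cap L^\infty(\R^3)$, and let
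\[
\big(\vr^{(1)}_{0,\ep},\vt^{(1)}_{0,\ep},\vu_{0,\ep}\big)\to
\big(\vr^{(1)}_0,\vt^{(1)}_0,\vu_0\big)\quad\text{in }L^2(\R^3),
\]
where $\vr^{(1)}_0,\vt^{(1)}_0\in W^{1,2}\cap W^{1,\infty}(\R^3)$ and
$\mathbf H[\vu_0]\in W^{k,2}(\R^3)$, $k>5/2$. Let $(\vv,\cT)$ solve \eqref{eb} with
\begin{equation}\label{m0}
\vv_0=\mathbf H[\vu_0],\qquad
\cT_0=\frac{\alpha}{\alpha\delta+\beta^2}\big(\delta\vt^{(1)}_0-\beta\vr^{(1)}_0\big).
\end{equation}
Let $T<T_{\max}$, and let $(\vr_\ep,\vt_\ep,\vu_\ep)$ be weak solutions of
\eqref{i1}--\eqref{i4} in $(0,T)\times\R^3$. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(i)] $a\le4/3$;
\item[\rm(ii)] for some $K>0$,
$\displaystyle\ \frac1\ep\int_0^T\!\!\int_{\{\vt_\ep^2>K\vr_\ep\}}
\vt_\ep^3|\vu_\ep|\dd x\dd t\to0$ as $\ep\to0$.
\end{itemize}
Then
\begin{gather}
\esssup_{t\in(0,T)}\|\vr_\ep(t)-\br\|_{L^2+L^{5/3}(\R^3)}\le C\ep,\label{m1}\\
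\sqrt{\vr_\ep}\,\vu_\ep\to\sqrt{\br}\,\vv,\label{m2}\\
\frac{\vt_\ep-\bt}{\ep}\to\cT,\label{m3}
\end{gather}
where both limits hold in $L^\infty_{\rm loc}((0,T];L^2_{\rm loc}(\R^3))$ and weakly-$*$
in $L^\infty(0,T;L^2(\R^3))$.
\end{Theorem}

\begin{Remark}\label{r:stat}
The factor $\alpha/(\alpha\delta+\beta^2)$ in \eqref{m0} is missing in \cite{FN13};
formula \eqref{m0} agrees with \cite{FN14}. As in \cite{FN14}, the convergence
\eqref{m3} holds in $L^2_{\rm loc}$, and not only in $L^q_{\rm loc}$ for $q<2$.
Hypothesis (ii) puts no restriction on $a$. It holds, for example, if the densities are
bounded away from zero and the temperatures are bounded above, uniformly in $\ep$.
\end{Remark}

Sections~\ref{s:bounds}--\ref{s:conv} contain the proof. Dividing the equations by $\br$
and taking $\vr/\br$ as the density preserves the hypotheses and the statement, so we
assume $\br=1$. We fix $K>\bt^2$; in case (ii) we take it so large that (ii) holds. The
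index $\ep$ on the solutions is dropped, and $\|\cdot\|_q$ is the norm of $L^q(\R^3)$.

\section{Uniform bounds}\label{s:bounds}

\subsection{A change of variables}

Introduce the constants
\[
c=\Big(\alpha+\frac{\beta^2}{\delta}\Big)^{1/2},\qquad \nu=\frac{\beta}{\delta c},\qquad
\gamma=\frac1c\Big(\frac\alpha\delta\Big)^{1/2},
\]
and the following linear combinations of the mass and entropy densities:
\[
L_1=c(\vr-1)+\nu\vr(s-\overline s),\qquad L_2=\gamma\vr(s-\overline s).
\]
The vector $L=(L_1,L_2)$ vanishes only at $(1,\bt)$. By Gibbs' relation
$\partial_\vr s(1,\bt)=-\beta$, so the linear part of $L$ in the variable
$y=(\vr-1,\vt-\bt)$ is
\[
\ell(y)=\Big(\frac{\alpha y_1+\beta y_2}{c},\ \gamma(\delta y_2-\beta y_1)\Big).
\]
The constants are chosen so that
\begin{equation}\label{ell}
|\ell(y)|^2=\alpha y_1^2+\delta y_2^2,\qquad \nu\ell_1(y)+\gamma\ell_2(y)=y_2 .
\end{equation}
We now adjust the length of $L$ to the energy, keeping its direction:
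\[
\Lambda=\sqrt{2h}\,\frac{L}{|L|},\qquad \Lambda(1,\bt)=0 .
\]

\begin{Lemma}\label{l:main}
For all $\vr\ge0$ and $\vt>0$ we have $h\ge0$ and
\begin{align}
|L-\Lambda|+|p-\overline p-cL_1|+(\sqrt\vr-1)^2+(\vt-\bt)^2&\le Ch,\label{p1}\\
|\vt-\bt-\nu\Lambda_1-\gamma\Lambda_2|&\le C\min\{h,\sqrt h\},\label{p2}\\
|L_2-\sqrt\vr\,\Lambda_2|&\le C\sqrt\vr\,\min\{h,\sqrt h\}
+C\vt^3\,1_{\{\vt^2>K\vr\}}.\label{p3}
\end{align}
Moreover, there is a bounded neighbourhood $\mathcal U$ of $(1,\bt)$, disjoint from
$\{\vt^2>K\vr\}$, such that
\begin{equation}\label{p4}
|y|^2\le Ch\quad\text{in }\mathcal U,\qquad
1+\vr^{5/3}+\vt^4\le Ch\quad\text{outside }\mathcal U .
\end{equation}
\end{Lemma}

\begin{proof}
Gibbs' relation gives
\begin{equation}\label{dh}
\partial_\vt h=(\vt-\bt)\,\partial_\vt(\vr s),\qquad
\partial_\vr^2h(\vr,\bt)=\partial_\vr p(\vr,\bt)/\vr .
\end{equation}
Hence, by Taylor's formula and \eqref{ell},
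\[
2h=|\ell(y)|^2+O(|y|^3),\qquad L=\ell(y)+O(|y|^2),\qquad
p-\overline p=c\,\ell_1(y)+O(|y|^2).
\]
On a small neighbourhood $\mathcal U$, the function $h$ is therefore comparable to
$|y|^2$, and $|L-\Lambda|=\big||L|-\sqrt{2h}\big|\le Ch$. Together with \eqref{ell},
this proves all the assertions in $\mathcal U$.

The function $h$ extends continuously to $[0,\infty)^2$. By \eqref{dh} it increases
strictly as $\vt$ moves away from $\bt$, and $h(\cdot,\bt)$ is strictly convex with
minimum $0$ at $\vr=1$. So $h>0$ except at $(1,\bt)$. By \eqref{growth},
\[
h\ge C^{-1}(\vr^{5/3}+\vt^4)-C(1+\vr+\vt^3),
\]
and \eqref{p4} follows. Outside $\mathcal U$ we thus have
$\min\{h,\sqrt h\}\ge\sqrt h/C$, and \eqref{growth} and \eqref{p4} give \eqref{p1},
\eqref{p2} and $|L_2|\le C\sqrt{\vr h}+C\vt^3$. If $\vt^2\le K\vr$, then
$\vt^3\le\sqrt{K\vr}\,\vt^2\le C\sqrt{\vr h}$. This proves \eqref{p3}.
\end{proof}

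\subsection{Energy bounds}

Define two functions with values in $\R^5$:
\[
X=(\vV,\xi_1,\xi_2)=\Big(\sqrt\vr\,\vu,\ \frac{\Lambda}{\ep}\Big),\qquad
\widetilde X=\Big(\vr\vu,\ \frac L\ep\Big).
\]
Then $E=\frac12\|X\|_2^2$ and $2h\le\ep^2|X|^2$. Since
$\vr\vu-\vV=(\sqrt\vr-1)\vV$, inequality \eqref{p1} yields
\begin{equation}\label{b1}
|\widetilde X-X|\le C\ep|X|^2 .
\end{equation}
In $\mathcal U$ we have $\Lambda=\ell(y)+O(|y|^2)$, so the assumptions on the data imply
\begin{equation}\label{b2}
X(0)\to X_0:=\big(\vu_0,\ \ell(\vr^{(1)}_0,\vt^{(1)}_0)\big)\quad\text{in }L^2(\R^3).
\end{equation}
Consequently, by \eqref{v4},
\begin{equation}\label{b3}
\esssup_{t\in(0,T)}\|X(t)\|_2\le C,\qquad \sigma([0,T)\times\R^3)\le C\ep^2 .
\end{equation}
In particular $\IR h\le C\ep^2$, and \eqref{m1} follows from \eqref{p4}. Integration by
parts gives
$\|\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I\|_2^2\ge2\|\nabla\vu\|_2^2$. As
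$\mu(\vt)/\vt\ge\underline\mu$, we also get
\begin{equation}\label{b4}
\ep^a\int_0^\tau\|\nabla\vu\|_2^2\dd t\le CD(\tau)\le C .
\end{equation}

\subsection{The entropy flux}

Put $\vF=\ep^{-1}L_2\vu-\xi_2\vV$ and
\[
N(t)=\IR\min\{1,\ep|X|\}\,|X|^2\dd x\le C,\qquad
f(t)=\frac1\ep\int_{\{\vt^2>K\vr\}}\vt^3|\vu|\dd x .
\]
Multiplying \eqref{p3} by $|\vu|/\ep$, we find
\begin{equation}\label{b5}
\|\vF\|_1\le C(N+f).
\end{equation}
On $\{\vt^2>K\vr\}$, \eqref{p4} gives $\ep|X|\ge1/C$ and
$\vt^{18/5}\le Ch\le C\ep^2|X|^2$. The inequalities of H\"older and Sobolev then yield
\begin{equation}\label{b6}
f\le C\ep^{-1}(\ep^2N)^{5/6}\|\vu\|_6\le C\ep^{2/3}N^{5/6}\|\nabla\vu\|_2 .
\end{equation}

\section{Modulated energy inequality}\label{s:mod}

Let $Y$ be a bounded function with values in $\R^5$ such that $\|Y(t)\|_2$ is constant,
and put
\[
M(t)=\|X(t)-Y(t)\|_2^2 .
\]
Expanding the square and using \eqref{v4}, \eqref{b1} and \eqref{b3}, we obtain for
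a.a.\ $\tau$
\begin{equation}\label{mod}
\frac12M(\tau)+D(\tau)\le\frac12M(0)-\Big[\IR\widetilde X\cdot Y\Big]_0^\tau
+C\ep\sup|Y| .
\end{equation}
At each point, either $|X|\le2|X-Y|$ or $|X|\le2|Y|$. Hence
\begin{equation}\label{NM}
N\le4M+8\ep\|Y\|_3^3 .
\end{equation}

We choose
\[
Y=(\vv+\vA,\ B,\ Z),\qquad Z=\cT/\gamma,
\]
where $(\vA,B)$ solves the \emph{acoustic system}
\begin{equation}\label{ac}
\ep\,\partial_t\vA+c\nabla B=0,\qquad \ep\,\partial_tB+c\Div\vA=0,\qquad
(\vA,B)(0)=(\nabla\Phi_\eta,B_\eta).
\end{equation}

\subsection{Data regularization}

Since $\gamma^2=\alpha/(\alpha\delta+\beta^2)$, formula \eqref{m0} says that $Z(0)$ is
the last component of $X_0$. Also, $\vu_0-\vv_0$ is a gradient. Given $\eta\in(0,1)$, we
can therefore choose real functions $\Phi_\eta$, $B_\eta$, with Fourier transforms in
$C_c^\infty(\R^3\setminus\{0\})$, such that $\|X_0-Y(0)\|_2\le\eta$.

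From now on, $C$ is independent of $\ep$ and $\eta$. The symbol $o(1)$ denotes a
quantity that tends to zero as $\ep\to0$ with $\eta$ fixed, uniformly in time. By
\eqref{b2}, $M(0)\le\eta^2+o(1)$.

\section{Auxiliary estimates}\label{s:aux}

\subsection{Dispersive estimate}

System \eqref{ac} conserves the $W^{j,2}$ norm of $(\vA,B)$ for every $j$, and $\vA(t)$
remains a gradient. We also have the classical decay estimate
\begin{equation}\label{disp}
\|(\vA,B)(t)\|_{W^{1,\infty}}\le\omega(t):=\frac{C(\eta)}{1+t/\ep},\qquad\text{whence}\quad
\int_0^T(\omega+\omega^2)\dd t=o(1).
\end{equation}
To see it, put $\lambda=ct/\ep$. Each component of $(\vA,B)$ or of its gradient is a sum
of two integrals $\int e^{i(x\cdot\zeta\pm\lambda|\zeta|)}g_\pm(\zeta)\dd\zeta$ with
$g_\pm\in C_c^\infty(\R^3\setminus\{0\})$. Two integrations by parts in $|\zeta|$ bound
such an integral by
\[
C(\eta)\int_{-1}^1\big(1+\big|\,|x|r\pm\lambda\big|\big)^{-2}\dd r .
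\]
The last integral is at most $2(1+\lambda/2)^{-2}$ if $|x|\le\lambda/2$, and at most
$\min\{2,2/|x|\}$ otherwise. This proves \eqref{disp}.

\subsection{The transport equation}

By \eqref{euler}, $\vv$ is Lipschitz on $[0,T]\times\R^3$, and its flow preserves
Lebesgue measure. The function $Z$ is transported by this flow from
$Z(0)\in W^{1,2}\cap W^{1,\infty}$. Hence
\begin{equation}\label{tr}
(\vv,Z),\quad \nabla(\vv,Z),\quad \partial_t(\vv,Z),\quad \nabla\Pi\quad
\text{belong to }L^\infty(0,T;L^2\cap L^\infty),
\end{equation}
and these functions depend on neither $\ep$ nor $\eta$. The norms $\|\vv(t)\|_2$ and
$\|Z(t)\|_2$ are constant, and $\vv(t)$ is orthogonal to $\vA(t)$. Thus $\|Y(t)\|_2$ is
constant and \eqref{mod} applies. Moreover, $Y$ and $\nabla Y$ are bounded in
$L^\infty(0,T;L^2\cap L^\infty)$ by a constant $C(\eta)$.

\section{Convergence}\label{s:conv}

With $\vU=\vv+\vA$ and $\psi=\nu B+\gamma Z$, we have
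\[
\widetilde X\cdot Y=\vr\vu\cdot\vU+(\vr-1)\frac{cB}{\ep}+\vr(s-\overline s)\frac{\psi}{\ep}.
\]
We may replace the density $\vr$ by $\vr-1$ in \eqref{v1}, $p$ by $p-\overline p$ in
\eqref{v2}, and $s$ by $s-\overline s$ in \eqref{v3}. We test the three identities with
$cB/\ep$, $\vU$ and $\psi/\ep$, respectively. These Lipschitz test functions are
admissible by cut-off and mollification. Indeed, $\sigma$ is finite, and by
Section~\ref{s:bounds} and \eqref{diss} below the densities lie in
$L^\infty(0,T;L^1+L^2)$ and the fluxes in $(L^1+L^2)((0,T)\times\R^3)$.

Now add the three identities and use \eqref{ac}. The term $\vr\vu\cdot\partial_t\vA$
cancels $c\,\ep^{-1}\vr\vu\cdot\nabla B$, while
$\ep^{-1}L_1\partial_tB=-c\,\ep^{-2}L_1\Div\vA$. Since $\Div\vv=0$ and
$\ep^{-1}\vr(s-\overline s)\vu=\gamma^{-1}(\xi_2\vV+\vF)$, the result is
\begin{equation}\label{cross}
\Big[\IR\widetilde X\cdot Y\Big]_0^\tau=I_1+I_2+I_3+I_4,
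\end{equation}
where
\begin{align*}
I_1&=\IQ\Big(-\ep^a\bS:\nabla\vU+\ep^{b-1}\frac{\vq}{\vt}\cdot\nabla\psi\Big)
+\frac1\ep\int_{[0,\tau]\times\R^3}\psi\dd\sigma,\\
I_2&=\IQ\Big(\vV\otimes\vV:\nabla\vA+\frac{p-\overline p-cL_1}{\ep^2}\Div\vA
+\frac\nu\gamma\,\xi_2\vV\cdot\nabla B\Big),\\
I_3&=\IQ\Big(\vr\vu\cdot\partial_t\vv+\frac{L_2}{\ep}\,\partial_tZ
+\vV\otimes\vV:\nabla\vv+\xi_2\vV\cdot\nabla Z\Big),\\
I_4&=\frac1\gamma\IQ\vF\cdot\nabla\psi .
\end{align*}

\subsection{Viscous and heat conducting terms}

By \eqref{h3} and \eqref{p4}, $\vt\mu+\kappa\le C(1+h)$. Since
$|\bS|^2=2\mu\,\bS:\nabla\vu$, the definition of $\sigma_0$ gives
\begin{equation}\label{diss}
\ep^a|\bS|+\ep^{b-1}\frac{|\vq|}{\vt}\le
C\big(\ep^{a/2}+\ep^{b/2}\big)(1+\ep|X|)\frac{\sqrt{\sigma_0}}{\ep}.
\end{equation}
By \eqref{b3} and the Cauchy--Schwarz inequality,
\[
|I_1|\le C(\eta)\big(\ep^{a/2}+\ep^{b/2}+\ep\big)=o(1).
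\]

\subsection{Acoustic terms}

By \eqref{p1} and \eqref{disp}, the integrand of $I_2$ is bounded by $C\omega|X|^2$.
Hence $I_2=o(1)$.

\subsection{Convective terms}

By \eqref{b1}, replacing $(\vr\vu,L_2/\ep)$ with $(\vV,\xi_2)$ changes $I_3$ by
$O(\ep)$. Put $\mathbf w=\vV-\vv$. In view of \eqref{eb}, the integrand then becomes
\begin{multline*}
\vV\cdot(\mathbf w\cdot\nabla\vv-\nabla\Pi)+\xi_2\,\mathbf w\cdot\nabla Z\\
=\Big\{\mathbf w\cdot(\mathbf w\cdot\nabla\vv)+(\xi_2-Z)\,\mathbf w\cdot\nabla Z\Big\}
+\vV\cdot\mathbf G-\vv\cdot\nabla\frac{|\vv|^2+Z^2}{2},
\end{multline*}
where $\mathbf G=\nabla\big(\frac12|\vv|^2+\frac12Z^2-\Pi\big)\in L^\infty(0,T;L^2)$.
The last term has integral zero. The expression in braces is bounded by
\[
C\big(|\nabla\vv|+|\nabla Z|\big)\big(|X-Y|^2+|\vA|^2\big),
\]
so its integral over $\R^3$ is at most $CM+C\|\vA\|_2\|\vA\|_\infty\le CM+C\omega$.

By \eqref{v1}, \eqref{m1} and \eqref{b1}, every weak-$*$ limit point of $\vV$ in
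$L^\infty(0,T;L^2)$ is solenoidal, and hence orthogonal to the gradient $\mathbf G$.
Thus $\IQ\vV\cdot\mathbf G\to0$ for each $\tau$. The convergence is uniform, because
these functions of $\tau$ have a common Lipschitz constant. Altogether,
\[
|I_3|\le C\int_0^\tau M\dd t+o(1).
\]

\subsection{The remainder of the entropy flux}

We have $\|\nabla\psi\|_\infty\le C(1+\omega)$. Hence \eqref{b5}, \eqref{NM} and the
bound $N\le C$ give
\[
|I_4|\le C\int_0^\tau M\dd t+C\int_0^\tau(1+\omega)f\dd t+o(1).
\]
In case (ii) the second integral is $o(1)$. In case (i) we have
$\ep^{2/3}\le\ep^{a/2}$, so \eqref{b6} gives
\[
f\le CN^{1/2}\ep^{a/2}\|\nabla\vu\|_2 .
\]
This is the only place where the size of $a$ matters. By \eqref{b4}, $f$ is bounded in
$L^2(0,T)$, and therefore $\int_0^T\omega f\dd t=o(1)$. By Young's inequality and
\eqref{b4},
\[
C\int_0^\tau f\dd t\le D(\tau)+C\int_0^\tau N\dd t .
\]
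Using \eqref{NM} once more, we obtain in both cases
\[
|I_4|\le D(\tau)+C\int_0^\tau M\dd t+o(1).
\]

\subsection{Conclusion}

Inserting the four estimates into \eqref{cross} and \eqref{mod}, we arrive at
\[
M(\tau)\le\eta^2+C\int_0^\tau M\dd t+o(1)\qquad\text{for a.a.\ }\tau\in(0,T).
\]
Gronwall's lemma and \eqref{NM} yield $M+N\le C\eta^2+o(1)$ a.e.\ in $(0,T)$. By
\eqref{p2},
\[
\Big\|\frac{\vt-\bt}{\ep}-\nu\xi_1-\gamma\xi_2\Big\|_2^2\le CN,
\]
and therefore
\[
\esssup_{t\in(0,T)}\Big(\|\sqrt\vr\,\vu-\vv-\vA\|_2
+\Big\|\frac{\vt-\bt}{\ep}-\cT-\nu B\Big\|_2\Big)\le C\eta+o(1).
\]
By \eqref{disp}, $(\vA,B)\to0$ uniformly on $[t_0,T]\times\R^3$ for every $t_0>0$.
Letting first $\ep\to0$ and then $\eta\to0$ gives \eqref{m2} and \eqref{m3} in
$L^\infty_{\rm loc}((0,T];L^2_{\rm loc})$. Both families are bounded in
$L^\infty(0,T;L^2)$ by \eqref{p1} and \eqref{b3}, so they also converge weakly-$*$.
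Theorem~\ref{t:main} is proved. \qed

\section{Concluding remarks}\label{s:rem}

\begin{itemize}
\item \emph{The exponent $10/3$.} In \cite[Section 7.4]{FN13} one has to estimate
\[
\IQ\vr_\ep\Big[\frac{s(\vr_\ep,\vt_\ep)-s(r_\ep,\Theta_\ep)}{\ep}\Big]_{\rm res}
(\vu_\ep-\vU_\ep)\cdot\nabla T_\ep .
\]
Here $r_\ep$, $\Theta_\ep=\bt+\ep T_\ep$ and $\vU_\ep$ are the test functions of that
paper, and ``res'' denotes restriction to the set where $(\vr_\ep,\vt_\ep)$ is far from
$(\br,\bt)$. The radiative part of the integrand contains
$\ep^{-1}[\vt_\ep^3]_{\rm res}\vu_\ep$. The estimate given there is
\[
\big\|[\vt_\ep^3]_{\rm res}\vu_\ep\big\|_{L^2(0,T;L^1)}\le C\ep^{5/3-a/2},
\]
and the condition $a<10/3$ is read off from it, without the prefactor $\ep^{-1}$. With
the prefactor the bound is $\ep^{2/3-a/2}$, as in \eqref{b4} and \eqref{b6}.

\item \emph{The energy bounds give nothing better.} Take $\vt=\bt$, with $\vr=0$ in the
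ball $\{|x|<\ep^{2/3}\}$ and $\vr=\br$ elsewhere. Let
$\vu=\ep^{-1/3-a/2}\boldsymbol\varphi(\ep^{-2/3}x)$, where $\boldsymbol\varphi\ne0$ is
smooth and supported in the unit ball. Then $E$ and $\ep^{-2}\IR\sigma_0$ are bounded,
while $f$ is a positive multiple of $\ep^{2/3-a/2}$. These fields are not solutions, so
they are not a counterexample to the theorem. We do not know whether its conclusion
holds for general data and $4/3<a<10/3$ without (ii).

\item \emph{Special data.} If $\cT_0=0$, then $Z=0$ and
$\|\nabla\psi\|_\infty\le C\omega$. Since
$\|\omega\|_{L^2(0,T)}\le C(\eta)\ep^{1/2}$, estimates \eqref{b4}--\eqref{b6} give
$|I_4|\le C(\eta)\ep^{7/6-a/2}+o(1)$. So the conclusion holds for $a<7/3$ without (ii).
If $\vr^{(1)}_0=\vt^{(1)}_0=0$ and $\Div\vu_0=0$, we may take $\vA=0$ and $B=0$. Then
$I_4=0$, and the conclusion holds for all $a,b>0$.
\end{itemize}

\end{document}
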